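\documentclass[a4paper,oneside,11pt]{article}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand\ZZ{\mathbb{Z}}
\newcommand\Ga{\mathbb{G}_a}
\newcommand\Gm{\mathbb{G}_m}
\newcommand\Aff{\mathbb{A}^1}
\newcommand\kb{{\overline{k}}}
\newcommand\Rad{\mathcal{R}}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\tr}{tr}

\swapnumbers
\theoremstyle{definition}
\newtheorem{Def}{Definition}[subsection]
\newtheorem{Not}[Def]{Notation}
\theoremstyle{plain}
\newtheorem{Prop}[Def]{Proposition}
\newtheorem{Lem}[Def]{Lemma}
\newtheorem{Thm}[Def]{Theorem}
\newtheorem{Cor}[Def]{Corollary}
\theoremstyle{remark}
\newtheorem{Exs}[Def]{Examples}
\newtheorem{Rq}[Def]{Remark}

\begin{document}

\title{On open subgroups of a quasi-reductive group over~a~local~field}
\author{Claude}
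\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Loisel proved that the rational points of a smooth affine group over a non-Archimedean local field have a maximal compact subgroup, have a maximal pro-$p$ subgroup, or satisfy the ascending chain condition on open subgroups, each exactly when the identity component is quasi-reductive.
We give a short proof, the same in all characteristics.
It is an induction on the dimension through centralizers of cocharacters, and it needs no buildings, no root systems and no classification of pseudo-reductive groups.
\end{abstract}

\tableofcontents

\section{Introduction}

Let $k$ be a non-Archimedean local field of residue characteristic $p$, with ring of integers $\mathcal{O}_k$, uniformizer $\varpi$ and algebraic closure $\kb$.
The valuation $\omega$ and the absolute value $|\cdot|$ are extended to $\kb$.
A \emph{$k$-group} is a smooth affine group scheme $G$ of finite type over $k$, possibly disconnected.
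Its rational points form a locally compact group $G(k)$.
We are concerned with reading from $G$ whether the compact subgroups, and more generally the open subgroups, of $G(k)$ can grow indefinitely.

\subsection{A criterion for maximal compact subgroups}

\begin{Exs}
Any compact subgroup of $\Gm(k)$ lies in $\mathcal{O}_k^\times$.
In $\Ga(k)$, the chain $\mathcal{O}_k \subset \varpi^{-1}\mathcal{O}_k \subset \cdots$ eventually absorbs every compact subgroup, so that none is maximal.
In characteristic $p$, the equation $y^p = x + \varpi x^p$ defines a unipotent group which behaves differently from $\Ga$: comparing valuations shows that its rational points lie in $\mathcal{O}_k^2$.
\end{Exs}

The following terminology separates the last two cases.
For connected $G$, we write $\Rad_{u,k}(G)$ for the largest connected unipotent normal $k$-subgroup of $G$, and $\Rad_u(G_\kb)$ for the geometric unipotent radical.

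\begin{Def}
A connected unipotent $k$-group $U$ is \textbf{wound} if all $k$-morphisms of schemes $\Aff \to U$ are constant.
A connected $k$-group $G$ is \textbf{quasi-reductive} if $\Rad_{u,k}(G)$ is wound.
A topological group is \textbf{Noetherian} if every increasing sequence of open subgroups is stationary.
\end{Def}

Our aim is a new proof of the main theorem of \cite{Loisel}, numbered 1.4.3 there.
As usual, pro-$p$ subgroups are understood to be compact.

\begin{Thm}[Loisel]\label{thm:main}
For any $k$-group $G$, these four conditions are equivalent:
\begin{enumerate}
\item[(i)] $G^0$ is quasi-reductive;
\item[(ii)] $G(k)$ is Noetherian;
\item[(iii)] $G(k)$ has a maximal compact subgroup;
\item[(iv)] $G(k)$ has a maximal pro-$p$ subgroup.
\end{enumerate}
When they hold, (1) each compact (resp.\ pro-$p$) subgroup of $G(k)$ lies in a maximal one, and (2) the maximal compact (resp.\ pro-$p$) subgroups are open.
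\end{Thm}

\begin{Cor}\label{cor:main}
Suppose that $G^0$ is quasi-reductive.
\begin{enumerate}
\item[(a)] All open subgroups of $G(k)$, including $G(k)$, are compactly generated.
\item[(b)] If $G$ is connected, a compact open subgroup of $G(k)$ lies in only finitely many compact subgroups.
\end{enumerate}
\end{Cor}

Part (a) is known from \cite{Loisel}.
Part (b) is left as a question in \cite[\S1.4]{Loisel}, and here it is a step of the proof.
The further results of \cite{Loisel}, on the conjugacy of maximal pro-$p$ subgroups in semisimple groups and on normal series of open subgroups, are separate theorems which we do not revisit.

\subsection{Earlier approaches}

The difficult implication is (i)$\,\Rightarrow\,$(ii).
Loisel first proves it for almost simple groups, using the Bruhat--Tits building and its boundary, results of Borel and Tits on $G(k)^+$, and the theorem of Tits and Prasad on open subgroups \cite{Prasad}.
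He then passes to pseudo-reductive groups through their classification by Conrad, Gabber and Prasad \cite{CGP}, with exceptional families in characteristics $2$ and $3$.
This step also needs Conrad's compactness criterion and finiteness results in Galois cohomology \cite{Conrad}.
Oesterl\'e's compactness theorem for wound groups \cite{Oesterle} takes care of the unipotent radical.

Since then, Solleveld \cite{Solleveld} and Louren\c{c}o \cite{Lourenco} have constructed buildings for quasi-reductive groups.
These give much more information on compact subgroups, but both constructions rest on the classification.
We know of no earlier proof of Theorem \ref{thm:main} that avoids it.

Of the ingredients just listed we keep only Oesterl\'e's theorem, which is applied once.
Everything else that we quote is basic theory of linear algebraic groups; it is listed in \S\ref{sub:quoted}.

\subsection{Use of cocharacters}

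Let $G \subset \GL(V)$ be connected and quasi-reductive, and let $H$ be an open subgroup of $G(k)$.
If all eigenvalues of all elements of $H$ have absolute value $1$, traces bound $H$ in the semisimplification of $V$, and a homogeneity argument on an open cell shows that $H$ itself is compact.
Otherwise, the valuations of the eigenvalues of some $g \in H$ define a non-trivial cocharacter $\lambda$ of $G$, hence an open cell $U^- Z U^+$ with $Z = Z_G(\lambda)$.
Being open, $H$ contains the groups $U^+$ and $U^-$, which are contracted by $g$ and $g^{-1}$, and every coset of $H$ meets the cell.
So an overgroup of $H$ is determined by its intersection with $Z(k)$, and we can argue by induction on the dimension.

The trace argument goes back to Burnside.
Combining it with contraction is the idea of Prasad's paper \cite{Prasad} on reductive groups, which is the closest precursor of our proof.
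Attaching a parabolic subgroup to an element is a device of Deligne \cite{Deligne}.
The lemmas of \S\ref{sub:lines} and \S\ref{sub:cochar} are standard in substance (compare \cite[\S1.2, \S2.1]{CGP}), and the first step of Proposition \ref{prop:proper} resembles the treatment of commutative groups in \cite[\S4.1]{Conrad}.
The easy implications, in \S\ref{sub:end}, follow the ideas of \cite{Loisel}.
We prove all of these in full.
What we believe to be new is the induction in Proposition \ref{prop:noetherian} and the direct proof of Proposition \ref{prop:proper}.

\section{Open subgroups and compact subgroups}

Fix a closed embedding $G \subset \GL(V)$, where $V$ is a finite-dimensional $k$-vector space.
Until \S\ref{sub:end}, the group $G$ is connected.

\subsection{Results quoted}\label{sub:quoted}

\begin{enumerate}
\item[(A)] A non-empty open subset of $G(k)$ is Zariski dense in $G$, and smooth morphisms are open on $k$-points.
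Both facts follow from the implicit function theorem.

\item[(B)] (Chevalley \cite[5.1]{Borel}.) The group $G$ is the stabilizer in $\GL(V)$ of a line $kv$ in some rational representation $E$ of $\GL(V)$.
We fix $E$ and $v$.

\item[(C)] The group $G$ has a maximal torus $T$ defined over $k$; it splits over a finite separable extension, and $Z_G(T)$ is nilpotent with $Z_G(T)/T$ unipotent \cite[18.2, 8.11, 12.1]{Borel}.
The centralizer of any $k$-torus $S \subset G$ is a connected $k$-group.
Its image in $G_\kb/\Rad_u(G_\kb)$ is the centralizer of the image of $S$, and is reductive \cite[9.2, 11.12, 11.14, 13.17]{Borel}.

\item[(D)] The formation of $\Rad_{u,k}(G)$ commutes with separable field extensions, and these preserve woundness \cite[1.1.9, B.3.2]{CGP}.
So they preserve quasi-reductivity.

\item[(E)] (Oesterl\'e \cite[Ch.~VI]{Oesterle}.) If $U$ is a wound unipotent $k$-group, then $U(k)$ is compact.
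\end{enumerate}

We also use two theorems of linear algebra: an absolutely irreducible group of matrices spans the full matrix algebra (Burnside), and a group of unipotent matrices is triangularizable over the ground field (Kolchin).

\subsection{Affine lines in the unipotent radical}\label{sub:lines}

\begin{Lem}\label{lem:lines}
The group $G$ is quasi-reductive if and only if every $k$-morphism $c : \Aff \to G$ whose geometric image lies in $\Rad_u(G_\kb)$ is constant.
In that case, $Z_G(S)$ is quasi-reductive for every $k$-torus $S \subset G$.
\end{Lem}

\begin{proof}
The condition is sufficient because $\Rad_{u,k}(G)_\kb \subset \Rad_u(G_\kb)$.
Conversely, let $F$ be the Zariski closure of the group of those elements of $G(k)$ that lie in $\Rad_u(G_\kb)$.
As the closure of a group of rational points, $F$ is a smooth $k$-subgroup.
It is unipotent and normalized by $G(k)$, hence normal by (A).
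Thus $F^0 \subset \Rad_{u,k}(G)$.
If $c$ is as in the statement, then $c(k) \subset F(k)$ and $k$ is infinite, so $c(0)^{-1}c$ factors through $F^0$.
It is therefore constant when $G$ is quasi-reductive.

By (C), we have $\Rad_u(Z_G(S)_\kb) \subset \Rad_u(G_\kb)$, so the condition passes from $G$ to $Z_G(S)$.
\end{proof}

\subsection{Cocharacters}\label{sub:cochar}

\subsubsection*{The open cell}

\begin{Not}\label{not:cell}
Let $\lambda : \Gm \to G$ be a $k$-cocharacter, with weight spaces $V = \bigoplus_{m \in \ZZ} V_m$.
Consider the following subgroups of $\GL(V)$:
\[
N^{+} = 1 + \bigoplus_{m' > m} \Hom(V_m,V_{m'}), \quad
L = \prod_m \GL(V_m), \quad
N^{-} = 1 + \bigoplus_{m' < m} \Hom(V_m,V_{m'}).
\]
In a basis of $\lambda$-eigenvectors, let $\Delta_m(x)$ be the principal minor of $x$ on the basis vectors of weight at least $m$.
Let $\Omega \subset \GL(V)$ be the Zariski-open set where no $\Delta_m$ vanishes.
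By Gaussian elimination, the product map $N^- \times L \times N^+ \to \Omega$ is an isomorphism of varieties.
Finally, put
\[
U^{\pm} = G(k) \cap N^{\pm}(k), \qquad Z = G \cap L = Z_G(\lambda).
\]
\end{Not}

For $u \in N^+(k)$, the map $t \mapsto \lambda(t)u\lambda(t)^{-1}$ extends to a morphism $c_u : \Aff \to N^+$ with $c_u(0) = 1$.

\begin{Lem}\label{lem:cell}
We have $G(k) \cap \Omega(k) = U^- Z(k)\, U^+$.
\end{Lem}

\begin{proof}
The vector $v \in E$ of (B) is an eigenvector of $\lambda$, say of weight $m$.
For $u \in N^+(k)$, the vector $c_u(t)v$ is a polynomial in $t$ with constant term $v$, so $uv - v$ involves only weights $> m$.
Likewise, for $u \in N^-(k)$, it involves only weights $< m$.

Let $g = u^- z u^+ \in G(k)$ with $u^\pm \in N^\pm(k)$ and $z \in L(k)$, and write $gv = av$ with $a \in k^\times$.
Then $z u^+ v = a (u^-)^{-1} v$, and $z$ preserves the weight spaces of $E$.
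Comparing the components of weight $> m$, $= m$ and $< m$ gives $u^+v = v$, $zv = av$ and $u^- v = v$.
So the three factors lie in $G(k)$.
The reverse inclusion is clear.
\end{proof}

\subsubsection*{The cocharacter of an element}

\begin{Lem}\label{lem:slope}
Let $g \in G(k)$.
There are an integer $d > 0$ and a $k$-cocharacter $\lambda$ of $G$ such that each $V_m$ is stable under $g$, and all eigenvalues of $g$ on $V_m$ have valuation $m/d$.
Any open subgroup of $G(k)$ containing $g$ contains the corresponding groups $U^+$ and $U^-$.
\end{Lem}

\begin{proof}
The roots of an irreducible polynomial over $k$ all have the same valuation.
Grouping the primary components of $g$ by this valuation, and choosing a common denominator $d$, we obtain the decomposition $V = \bigoplus V_m$ over $k$.
It defines a $k$-cocharacter $\lambda$ of $\GL(V)$.

To see that $\lambda$ lands in $G$, diagonalize the semisimple part $g_s \in G(\kb)$ of $g$, and let $D \subset \GL(V)_\kb$ be the diagonal torus.
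Then $\lambda$ lands in $D$, and
\[
\langle \chi, \lambda \rangle = d\, \omega(\chi(g_s))
\]
for every character $\chi$ of $D$, since this holds for the coordinate characters.
As $v$ is an eigenvector of $g_s$, all characters of $D$ occurring in $v$ take the same value at $g_s$.
Hence they have the same pairing with $\lambda$, and $\lambda$ stabilizes the line of $v$.

Conjugation by $g$ acts on $\Hom(V_m,V_{m'})$ with eigenvalues of valuation $(m'-m)/d$.
For $u \in U^+$ we thus have $g^j u g^{-j} \to 1$ as $j \to +\infty$.
An open subgroup containing $g$ contains $g^j u g^{-j}$ for large $j$, hence contains $u$.
For $U^-$, use $g^{-1}$.
\end{proof}

\subsection{Elliptic open subgroups}

Choose a finite extension $k'/k$, possibly inseparable, such that $V \otimes k'$ has a $G_{k'}$-stable flag with absolutely irreducible successive quotients $W_1, \dots, W_s$.
Write $\rho_i$ for the representation on $W_i$, and $\rho$ for the representation on $W = \bigoplus W_i$.
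The topology of $k'$ makes $\GL(W)$ a locally compact group.

\begin{Prop}\label{prop:proper}
If $G$ is quasi-reductive, then $\rho : G(k) \to \GL(W)$ is a proper map.
\end{Prop}

\begin{proof}
For a finite separable extension $l/k$, the group $G(k)$ is closed in $G(l)$, and $G_l$ is quasi-reductive by (D).
Replacing $k$ and $k'$ by $l$ and $k'l$, we may assume that $G$ has a split maximal torus $T$.
Choose a cocharacter $\lambda$ of $T$ that separates the distinct weights of $T$ on $V$, and use Notation \ref{not:cell}.
Then $Z = Z_G(T)$.

Take a basis of $V \otimes k'$ that consists of $T$-eigenvectors and is adapted to the flag.
It identifies $W$ with $V \otimes k'$ in such a way that each $g \in G(k)$ is block triangular and $\rho(g)$ is its block diagonal part.
Therefore $\rho$ is the identity on $T$, it sends $U^\pm$ into $N^\pm(k')$ and $Z(k)$ into $L(k')$, and $g$ and $\rho(g)$ have the same principal minors.
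Let $\|\cdot\|$ be the maximum of the absolute values of the matrix entries.

\medskip
\textbf{First step:} $\rho$ is proper on $Z(k)$.

We claim that the unipotent group $Z/T$ is wound.
Since $T$ is split and $\mathrm{Pic}(\Aff) = 0$, any $k$-morphism $\Aff \to Z/T$ lifts to a $k$-morphism $c : \Aff \to Z$.
The quotient $Z_\kb/\Rad_u(Z_\kb)$ is a torus, and a morphism from $\Aff$ to a torus is constant.
So $c(0)^{-1}c$ lands in $\Rad_u(Z_\kb)$, and it is constant by Lemma \ref{lem:lines}.
This proves the claim.

By (E), the group $(Z/T)(k)$ is compact.
The map $Z(k) \to (Z/T)(k)$ is open by (A) and surjective by Hilbert's Theorem 90.
Hence $Z(k) = T(k)Y$ for some compact set $Y$.
As $\rho$ is a closed embedding on $T(k)$, it is proper on $Z(k)$.

\medskip
\textbf{Second step:} $\rho$ is proper on $U^+$ and on $U^-$.

By symmetry we treat $U^+$ only.
Suppose that $u \in U^+$ and $\rho(u) = 1$.
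The curve $c_u$ passes through $1$ and lies in $\ker \rho$, which is a normal subgroup of $G_\kb$ consisting of unipotent matrices.
So $c_u$ lands in $\Rad_u(G_\kb)$, and Lemma \ref{lem:lines} gives $u = c_u(1) = c_u(0) = 1$.

Let $\alpha$ be conjugation by $\lambda(\varpi)$.
It commutes with $\rho$, and multiplies each entry of $x - 1$, for $x \in N^+(k')$, by a positive power of $\varpi$.
The set $B = \{u \in U^+ : \|u-1\| \leq 1\}$ is compact and open in $U^+$, and $\alpha(B) \subset B$.
Thus $A = B \setminus \alpha(B)$ is compact and does not contain $1$.
By the previous paragraph, there is $\varepsilon > 0$ with $\|\rho(a) - 1\| \geq \varepsilon$ for all $a \in A$.

For $u \in U^+ \setminus B$, let $n \geq 1$ be the least integer with $\alpha^n(u) \in B$.
Then $\alpha^n(u) \in A$, so that
\[
\|\rho(u) - 1\| \geq |\varpi|^{-n} \varepsilon .
\]
A bound on $\rho(u)$ therefore gives a bound $n \leq n_0$, and confines $u$ to the compact set $\alpha^{-n_0}(B)$.

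\medskip
\textbf{Third step:} conclusion.

Let $J \subset \GL(W)$ be the compact open subgroup defined by $\|x - 1\| < 1$.
It is contained in $\Omega(k')$.
If $g \in G(k)$ and $\rho(g) \in J$, then $\Delta_m(g) = \Delta_m(\rho(g)) \neq 0$ for all $m$.
By Lemma \ref{lem:cell}, we can write $g = u^- z u^+$ with $u^\pm \in U^\pm$ and $z \in Z(k)$.
Now $\rho(u^-)$, $\rho(z)$ and $\rho(u^+)$ are the three components of $\rho(g) \in \Omega(k')$.
They depend continuously on $\rho(g) \in J$, so they range over compact sets.
By the first two steps, so do $u^-$, $z$ and $u^+$.
Hence the closed subgroup $\rho^{-1}(J)$ is compact.
Any compact subset of $\GL(W)$ is covered by finitely many cosets of $J$, and the preimage of each is empty or a coset of $\rho^{-1}(J)$.
\end{proof}

\begin{Def}
An element of $G(k)$ is \textbf{elliptic} if all its eigenvalues on $V$ have absolute value $1$.
A subgroup is elliptic if all its elements are.
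\end{Def}

Compact subgroups are clearly elliptic.

\begin{Prop}\label{prop:elliptic}
If $G$ is quasi-reductive, an open subgroup $K$ of $G(k)$ is contained in only finitely many elliptic subgroups, and these are compact.
\end{Prop}

\begin{proof}
By (A), the group $K$ acts absolutely irreducibly on each $W_i$.
By Burnside's theorem, $\End(W_i)$ has a basis $(\rho_i(x_{ij}))_j$ with $x_{ij} \in K$.
Let $H \supset K$ be an elliptic subgroup and let $h \in H$.
Since $h$ and the $hx_{ij}$ are elliptic, we have
\[
|\det \rho_i(h)| = 1, \qquad |\tr\big(\rho_i(h)\rho_i(x_{ij})\big)| \leq 1 \qquad \text{for all } i, j.
\]
The trace form of $\End(W_i)$ is non-degenerate in every characteristic.
So these conditions confine $\rho(h)$ to a compact subset of $\GL(W)$ that does not depend on $H$.
By Proposition \ref{prop:proper}, all the groups $H$ lie in one compact subset of $G(k)$.
This subset meets only finitely many cosets of $K$, and each $H$ is a union of some of them.
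Finally, each $H$ is open, hence closed, hence compact.
\end{proof}

\subsection{The ascending chain condition}

We shall use the following obvious fact twice: an increasing sequence of subgroups of a group is stationary if its intersections with some normal subgroup, and its images in the quotient, are both stationary.

\begin{Prop}\label{prop:noetherian}
If $G$ is quasi-reductive, then $G(k)$ is Noetherian.
\end{Prop}

\begin{proof}
We argue by induction on $\dim G$.
Let $G(k)^1$ be the set of $g \in G(k)$ such that $|\chi(g)| = 1$ for every $k$-character $\chi$ of $G$.
The character group is finitely generated, so $G(k)^1$ is an open normal subgroup with finitely generated abelian quotient.
It is thus enough to consider a sequence $H_0 \subset H_1 \subset \cdots$ of open subgroups of $G(k)^1$.

If every $H_i$ is elliptic, the sequence is stationary by Proposition \ref{prop:elliptic}.
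Otherwise, after discarding some terms, we may assume that $H_0$ contains a non-elliptic element $g$.
Let $\lambda$ be the cocharacter attached to $g$ by Lemma \ref{lem:slope}, and use Notation \ref{not:cell}.
Then $U^\pm \subset H_0$, and $V_m \neq 0$ for some $m \neq 0$.

If $Z$ were equal to $G$, then $V_m$ would be $G$-stable, and the determinant on $V_m$ would be a $k$-character $\chi$ with $\omega(\chi(g)) = (m/d) \dim V_m \neq 0$.
This is impossible because $g \in G(k)^1$.
So $\dim Z < \dim G$.
By Lemma \ref{lem:lines} and the induction hypothesis, $Z(k)$ is Noetherian, and the sequence $(H_i \cap Z(k))_i$ is stationary.
It remains to prove that
\[
H_i = U^- \, \big(H_i \cap Z(k)\big) \, U^+ \, H_0 \qquad \text{for all } i.
\]
The right-hand side is contained in $H_i$.
Conversely, let $h \in H_i$.
By (A), the open set $hH_0$ meets $\Omega$.
Lemma \ref{lem:cell} then gives $hh_0 = u^- z u^+$ with $h_0 \in H_0$, $u^\pm \in U^\pm$ and $z \in Z(k)$.
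Since $h$, $h_0$ and $u^\pm$ all lie in $H_i$, so does $z$.
\end{proof}

\subsection{Proof of Loisel's theorem}\label{sub:end}

We no longer assume that $G$ is connected.
Recall that $1 + \varpi \End(\Lambda)$ is an open pro-$p$ subgroup of $\GL(V)$ for every $\mathcal{O}_k$-lattice $\Lambda \subset V$.
Recall also that if a compact (resp.\ pro-$p$) subgroup $P$ normalizes a pro-$p$ subgroup $Q$, then $PQ$ is a compact (resp.\ pro-$p$) subgroup, being an extension of a quotient of $P$ by $Q$.

\begin{proof}[Proof of Theorem \ref{thm:main}]
(i)$\,\Rightarrow\,$(ii).
The subgroup $G^0(k)$ is open, normal and of finite index in $G(k)$.
It is Noetherian by Proposition \ref{prop:noetherian}, hence so is $G(k)$.

\medskip
(ii)$\,\Rightarrow\,$(iii), (iv), (1) and (2).
Let $P$ be a compact (resp.\ pro-$p$) subgroup of $G(k)$.
It stabilizes a lattice $\Lambda$, so it normalizes the open pro-$p$ subgroup $Q = G(k) \cap (1 + \varpi\End(\Lambda))$.
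The compact (resp.\ pro-$p$) subgroups containing $PQ$ form a non-empty family of open subgroups.
By (ii), this family has a maximal element, which is a maximal compact (resp.\ pro-$p$) subgroup of $G(k)$.
This proves (1), and taking $P = 1$ gives (iii) and (iv).
If $P$ is already maximal, then $P = PQ$ is open, which is (2).

\medskip
(iii) or (iv)$\,\Rightarrow\,$(i).
Let $P$ be a maximal compact (resp.\ pro-$p$) subgroup, and put $R = \Rad_{u,k}(G^0)$.
The group $R(k)$ is normal in $G(k)$.
By Kolchin's theorem, it is upper unitriangular in some basis $(e_i)$ of $V$.
For $x \in R(k)$, the $P$-conjugates of $x$ form a compact subset of $R(k)$.
This subset lies in $1 + \varpi\End(\Lambda)$, where $\Lambda = \bigoplus_i \mathcal{O}_k \varpi^{ni} e_i$ and $n$ is large enough.
The closed subgroup $Q$ that it generates is thus pro-$p$, and is normalized by $P$.
By maximality $PQ = P$, so $x \in P$.
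Hence $R(k) \subset P$ is bounded.
The matrix entries of a $k$-morphism $\Aff \to R$ are then polynomials that are bounded on $k$, so they are constant.
Thus $R$ is wound.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:main}]
Let $H$ be an open subgroup of $G(k)$.
By (ii), the compactly generated open subgroups of $H$ have a maximal element.
Adjoining any element of $H$ to it cannot enlarge it, so it equals $H$.
This proves (a).
Part (b) follows from Proposition \ref{prop:elliptic}.
\end{proof}

\begin{Rq}
Connectedness is needed in (b).
In $\Gm \rtimes \ZZ/2\ZZ$, where the generator $\sigma$ acts by inversion, the groups generated by $\mathcal{O}_k^\times$ and $\varpi^n\sigma$, for $n \in \ZZ$, are compact and pairwise distinct.
\end{Rq}

\begin{thebibliography}{CGP15}

\bibitem[Bo91]{Borel}
A.~Borel,
\newblock {\em Linear Algebraic Groups},
\newblock second edition, Graduate Texts in Mathematics 126, Springer, 1991.

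\bibitem[Con12]{Conrad}
B.~Conrad,
\newblock {\em Finiteness theorems for algebraic groups over function fields},
\newblock Compositio Math. {\bf 148} (2012), 555--639.

\bibitem[CGP15]{CGP}
B.~Conrad, O.~Gabber and G.~Prasad,
\newblock {\em Pseudo-reductive Groups},
\newblock second edition, New Mathematical Monographs 26, Cambridge University Press, 2015.

\bibitem[Del76]{Deligne}
P.~Deligne,
\newblock {\em Le support du caract\`ere d'une repr\'esentation supercuspidale},
\newblock C. R. Acad. Sci. Paris S\'er. A {\bf 283} (1976), 155--157.

\bibitem[Loi16]{Loisel}
B.~Loisel,
\newblock {\em On profinite subgroups of an algebraic group over a local field},
\newblock arXiv:1607.05550.

\bibitem[Lou20]{Lourenco}
J.~Louren\c{c}o,
\newblock {\em Th\'eorie de Bruhat--Tits pour les groupes quasi-r\'eductifs},
\newblock arXiv:2001.05362.

\bibitem[Oes84]{Oesterle}
J.~Oesterl\'e,
\newblock {\em Nombres de Tamagawa et groupes unipotents en caract\'eristique $p$},
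\newblock Invent. Math. {\bf 78} (1984), 13--88.

\bibitem[Pra82]{Prasad}
G.~Prasad,
\newblock {\em Elementary proof of a theorem of Bruhat--Tits--Rousseau and of a theorem of Tits},
\newblock Bull. Soc. Math. France {\bf 110} (1982), 197--202.

\bibitem[Sol17]{Solleveld}
M.~Solleveld,
\newblock {\em Pseudo-reductive and quasi-reductive groups over non-archimedean local fields},
\newblock arXiv:1706.07644.

\end{thebibliography}

\end{document}
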